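\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Local uniform convergence for biharmonic heat equations]{A short proof of local uniform convergence for biharmonic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfra}{\mathfrak{a}}

\begin{document}

\begin{abstract}
  Daners, Gl\"uck and Mui proved that solutions of the clamped biharmonic heat equation on an infinite cylinder, suitably rescaled, converge locally uniformly to a multiple of the principal eigenfunction of the cross-section. We give a short proof based on a scalar differential equation and dominated convergence. It needs neither perturbation theory nor eigenvalue asymptotics. It also produces explicit rescaling factors and a Gaussian profile which is valid uniformly on the whole cylinder.
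\end{abstract}

\maketitle

\section{Introduction}

A solution of the biharmonic heat equation with non-negative initial datum may change sign. On $\RR^N$, positivity nevertheless returns on each compact set after a finite time. This \emph{local eventual positivity} was discovered by Gazzola and Grunau~\cite{GG} for continuous data of compact support, and was studied further in~\cite{FGG,FF}. Daners, Gl\"uck and Mui~\cite{DGM} explained it by two convergence theorems for rescaled solutions, one on $\RR^N$ and one on infinite cylinders. Most of their paper is devoted to the second, and our purpose is to give a simpler proof of it.

We state both theorems below, the second in a sharper form than in~\cite{DGM}, and then compare our argument with earlier work.

\subsection{Main results}
For $\alpha>0$, the problem on Euclidean space is
\begin{equation}
  \label{eq:Rn}
  \partial_t u+(-\Delta)^\alpha u=0\quad\text{on }(0,\infty)\times\RR^N,
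  \qquad u(0,\cdot)=u_0.
\end{equation}
The following result is \cite[Theorem~1.1]{DGM}. Its proof in Section~\ref{sec:Rn} takes a few lines and serves as the model for the cylinder.

\begin{theorem}
  \label{thm:Rn}
  Let $u$ solve~\eqref{eq:Rn} with $u_0\in L^1(\RR^N)\cap L^2(\RR^N)$, and put $M_\alpha:=\int_{\RR^N}e^{-|s|^{2\alpha}}\,ds$. Then, uniformly for $x$ in compact subsets of $\RR^N$,
  \begin{equation*}
    \lim_{t\to\infty}\frac{(2\pi)^N}{M_\alpha}\,t^{N/2\alpha}\,u(t,x)=\int_{\RR^N}u_0(\xi)\,d\xi.
  \end{equation*}
\end{theorem}

Now let $\Omega\subseteq\RR^N$, $N\geq1$, be a bounded domain with $C^\infty$ boundary and outer normal~$\nu$. We write $(x,y)$ for points of $\RR\times\Omega$. In this setting $\Delta$ is the Laplacian in $y$, and $\Delta_{x,y}:=\partial_x^2+\Delta$. The problem on the cylinder is
\begin{equation}
  \label{eq:cyl}
  \begin{aligned}
    \partial_tu+\Delta_{x,y}^2u & =0   &  & \text{on }(0,\infty)\times\RR\times\Omega,         \\
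    u=\partial_\nu u            & =0   &  & \text{on }(0,\infty)\times\RR\times\partial\Omega, \\
    u(0,\cdot,\cdot)            & =u_0 &  & \text{on }\RR\times\Omega,
  \end{aligned}
\end{equation}
where
\begin{equation}
  \label{eq:data}
  u_0\in L^1(\RR,L^2(\Omega))\cap L^2(\RR,L^2(\Omega)).
\end{equation}
Its solution is $u(t)=e^{-t\mathcal A}u_0$, where $\mathcal A$ is the self-adjoint operator on $L^2(\RR\times\Omega)$ given by the quadratic form $\iint|\Delta_{x,y}v|^2$ on $H^2_0(\RR\times\Omega)$.

Denote by $0<\lambda_1\leq\lambda_2\leq\dots$ the eigenvalues, repeated according to multiplicity, of $\Delta^2$ on $\Omega$ with the clamped boundary conditions $v=\partial_\nu v=0$. Let $e_1$ be a real eigenfunction for $\lambda_1$ of norm one in $L^2(\Omega)$. The spectral hypothesis of~\cite{DGM} reads as follows.

\begin{assumption}
  \label{simple}
  The principal eigenvalue is simple, that is, $\lambda_1<\lambda_2$.
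\end{assumption}

\begin{theorem}
  \label{thm:cyl}
  Suppose that Assumption~\ref{simple} holds and that $u$ solves~\eqref{eq:cyl} with initial datum~\eqref{eq:data}. Put
  \begin{equation*}
    \kappa:=2\int_\Omega|\nabla e_1|^2\,dy,\qquad
    c_t:=\sqrt{4\pi\kappa t}\;e^{\lambda_1t},\qquad
    m:=\int_\RR\int_\Omega u_0(\xi,\eta)e_1(\eta)\,d\eta\,d\xi.
  \end{equation*}
  Then
  \begin{equation}
    \label{eq:main}
    \lim_{t\to\infty}\ \sup_{(x,y)\in\RR\times\Omega}
    \Bigl|c_tu(t,x,y)-m\,e^{-x^2/(4\kappa t)}e_1(y)\Bigr|=0.
  \end{equation}
  In particular, $c_tu(t,x,y)\to m\,e_1(y)$ uniformly on $I\times\Omega$ for every compact interval $I\subseteq\RR$.
\end{theorem}

The last assertion, for some choice of $c_t>0$, is \cite[Theorem~1.3]{DGM}. We prove Theorem~\ref{thm:cyl} in Section~\ref{sec:cyl}. The same argument gives the asymptotic profile when Assumption~\ref{simple} fails, see Remark~\ref{rem:multiple}.

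\begin{notation}
  The norm and inner product of the complex space $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The norms of $H^\ell(\Omega)$ and $C(\overline\Omega)$ are $\|\cdot\|_{H^\ell}$ and $\|\cdot\|_\infty$. The Fourier transform acts on the variable $x$ only, with the convention $\widehat v(\omega)=\int e^{-i\omega\cdot x}v(x)\,dx$. Constants $C$ may change from line to line, and depend only on $\Omega$ and on the order of the Sobolev spaces involved.
\end{notation}

\subsection{Background on the method}
To our knowledge, the only earlier proof of the theorem on cylinders is the one in~\cite{DGM}. There the Fourier transform turns~\eqref{eq:cyl} into a family of equations on $\Omega$, governed by the operators $(\Delta-\omega^2)^2$, and each of these operators is diagonalised. Rellich's perturbation theorem and a criterion for vector-valued holomorphy control the dependence of the eigenfunctions on $\omega$. Bounds on all eigenvalues and eigenfunctions, together with Weyl's law, control the resulting series. Its first term is treated by means of an approximate identity.

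We take two ideas from~\cite{DGM}: the Fourier transform in $x$, and an elliptic bootstrap, which is applied there to eigenfunctions \cite[Lemma~4.9]{DGM}. None of the other steps is needed, because we split the solution along the \emph{fixed} vector $e_1$ for every $\omega$. The spectral gap makes the part orthogonal to $e_1$ small, and the coefficient of $e_1$ then solves a scalar linear differential equation with a small forcing term.

This approach has precedents in other settings. Rescaling is a classical way of proving convergence to a Gaussian, see~\cite{Vaz}; for the second-order heat equation in tubes it was used by Krej\v{c}i\v{r}\'{\i}k and Zuazua~\cite{KZ}. Separating the lowest mode of the cross-section is standard in the theory of Taylor dispersion, see~\cite{BCW} and its references. Our Lemma~\ref{lem:mode} is a \emph{strong damping limit}. Such limits are proved in \cite[Theorem~1]{BFNPY} for matrices and in \cite[Theorem~4.2]{Sal} for bounded perturbations, and in the self-adjoint case they are closely related to the monotone convergence of forms~\cite{Sim}. We use no result from these papers or from~\cite{DGM}. Apart from basic functional analysis, we rely only on the two textbook facts stated at the start of Section~\ref{sec:cyl}.

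\section{Local eventual positivity of solutions}

We first record what the convergence theorems say about signs. The corollary contains \cite[Theorems~2.1 and~2.3]{DGM}, and on the cylinder it allows intervals that grow like $\sqrt t$.

\begin{corollary}
  Let $u_0$ be real-valued and let $R>0$.
  \begin{enumerate}[\upshape (i)]
    \item In Theorem~\ref{thm:Rn}, suppose that $\int_{\RR^N}u_0>0$. Then for all sufficiently large $t$ we have $u(t,x)>0$ whenever $|x|\leq R$.
    \item In Theorem~\ref{thm:cyl}, suppose that $m>0$, and let $K\subseteq\Omega$ be a compact set containing no zero of $e_1$. Then for all sufficiently large $t$ we have $u(t,x,y)e_1(y)>0$ whenever $|x|\leq R\sqrt t$ and $y\in K$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part (i) is immediate. On the set described in (ii), the Gaussian term in~\eqref{eq:main} has the sign of $e_1(y)$, and its modulus is at least $me^{-R^2/(4\kappa)}\min_K|e_1|>0$. For large $t$ the supremum in~\eqref{eq:main} is smaller than this number.
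\end{proof}

\section{The equation on Euclidean space}
\label{sec:Rn}

\begin{proof}[Proof of Theorem~\ref{thm:Rn}]
  The solution of~\eqref{eq:Rn} is
  \begin{equation*}
    u(t,x)=(2\pi)^{-N}\int_{\RR^N}e^{i\omega\cdot x}e^{-t|\omega|^{2\alpha}}\widehat u_0(\omega)\,d\omega.
  \end{equation*}
  Substitute $\omega=\varepsilon s$ with $\varepsilon:=t^{-1/2\alpha}$. For $|x|\leq R$ this gives
  \begin{multline*}
    \Bigl|\frac{(2\pi)^N}{M_\alpha}t^{N/2\alpha}u(t,x)-\widehat u_0(0)\Bigr|\\
    \leq\frac1{M_\alpha}\int_{\RR^N}e^{-|s|^{2\alpha}}
    \sup_{|z|\leq R}\bigl|e^{i\varepsilon s\cdot z}\widehat u_0(\varepsilon s)-\widehat u_0(0)\bigr|\,ds.
  \end{multline*}
  Since $\widehat u_0$ is bounded and continuous, the right-hand side tends to zero as $t\to\infty$ by dominated convergence. Finally, $\widehat u_0(0)=\int_{\RR^N}u_0$.
\end{proof}

\section{The equation on infinite cylinders}
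\label{sec:cyl}

We use the following standard facts about the bounded smooth domain $\Omega$, in which $\ell\geq0$ is an integer.
\begin{itemize}
  \item[(R)] \emph{Elliptic regularity} \cite[Corollary~2.21]{GGS}. If $v\in H_0^2(\Omega)$ and $\Delta^2v\in H^\ell(\Omega)$, then $v\in H^{\ell+4}(\Omega)$ and $\|v\|_{H^{\ell+4}}\leq C\|\Delta^2v\|_{H^\ell}$.
  \item[(E)] \emph{Compact embedding} \cite[Theorem~6.3]{AF}. If $\ell>N/2$, then $H^\ell(\Omega)$ embeds compactly into $C(\overline\Omega)$.
\end{itemize}
Recall also that $\|\Delta v\|$ is an equivalent norm on $H^2_0(\Omega)$, by integration by parts and Poincar\'e's inequality.

\subsection{A parametrised family of operators}
For $\omega\in\RR$ let $A_\omega$ be the self-adjoint operator on $L^2(\Omega)$ given by the closed form
\begin{equation*}
  \mfra_\omega(v,\psi):=\bigl\langle(\Delta-\omega^2)v,(\Delta-\omega^2)\psi\bigr\rangle,
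  \qquad v,\psi\in H_0^2(\Omega).
\end{equation*}
Its domain consists of all $v\in H^2_0(\Omega)$ with $\Delta^2v\in L^2(\Omega)$, and for such $v$
\begin{align}
  A_\omega v                  & =\Delta^2v-2\omega^2\Delta v+\omega^4v,\label{eq:A}                     \\
  \langle A_\omega v,v\rangle & =\|\Delta v\|^2+2\omega^2\|\nabla v\|^2+\omega^4\|v\|^2.\label{eq:form}
\end{align}
For each $t>0$, the Fourier transform of the solution of~\eqref{eq:cyl} is
\begin{equation}
  \label{eq:fibre}
  \widehat u(t,\omega)=e^{-tA_\omega}\widehat u_0(\omega)\qquad\text{for almost every }\omega\in\RR.
\end{equation}
This formula is also the starting point of~\cite{DGM}, and we include the routine verification. If $h>0$ and $v+h\mathcal Av=f$, then $\widehat v\in L^2(\RR,H^2_0(\Omega))$. Test the equation with $\varphi(x)\psi(y)$, where $\widehat\varphi\in C_c^\infty(\RR)$ and $\psi$ runs through a countable dense subset of $H_0^2(\Omega)$. Plancherel's theorem gives $\langle\widehat v(\omega),\psi\rangle+h\mfra_\omega(\widehat v(\omega),\psi)=\langle\widehat f(\omega),\psi\rangle$, and hence $\widehat v(\omega)=(1+hA_\omega)^{-1}\widehat f(\omega)$, for almost every $\omega$. Now~\eqref{eq:fibre} follows from the strong convergence $(1+tT/n)^{-n}\to e^{-tT}$ for $T=\mathcal A$ and $T=A_\omega$.

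\subsection{Analysis of the parametrised evolution equations}
Put
\begin{equation*}
  B_\omega:=A_\omega-\lambda_1\qquad\text{and}\qquad Qv:=v-\langle v,e_1\rangle e_1.
\end{equation*}
For $v\in H_0^2(\Omega)$ we have $\|\Delta v\|^2-\lambda_1\|v\|^2\geq(\lambda_2-\lambda_1)\|Qv\|^2$. By~\eqref{eq:form}, Assumption~\ref{simple} and Poincar\'e's inequality, there is therefore $\gamma>0$, independent of $\omega$, such that
\begin{equation}
  \label{eq:gap}
  \langle B_\omega v,v\rangle\geq\gamma\|Qv\|^2+\gamma\omega^2\|v\|^2
  \qquad\text{for all }v\in D(A_\omega).
\end{equation}
The first term on the right will identify the limit, and the second will provide an integrable majorant.

\begin{lemma}
  \label{lem:mode}
  For all $f\in L^2(\Omega)$, $\omega\in\RR$ and $t>0$,
  \begin{equation*}
    \bigl\|e^{-tB_\omega}f-e^{-t(\kappa\omega^2+\omega^4)}\langle f,e_1\rangle e_1\bigr\|
    \leq C\,\frac{1+t\omega^2}{\sqrt t}\,\|f\|.
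  \end{equation*}
\end{lemma}

\begin{proof}
  Write $w(t):=e^{-tB_\omega}f=a(t)e_1+Qw(t)$, where $a(t):=\langle w(t),e_1\rangle$. By~\eqref{eq:gap} and the spectral theorem,
  \begin{equation}
    \label{eq:Qw}
    \gamma\|Qw(t)\|^2\leq\langle B_\omega w(t),w(t)\rangle
    \leq\sup_{\mu\geq0}\bigl(\mu e^{-2t\mu}\bigr)\|f\|^2\leq\frac{\|f\|^2}{t}.
  \end{equation}
  Let $\sigma:=\kappa\omega^2+\omega^4$. Since $\langle-2\Delta e_1,e_1\rangle=\kappa$, formula~\eqref{eq:A} gives
  \begin{equation}
    \label{eq:Be}
    B_\omega e_1=-2\omega^2\Delta e_1+\omega^4e_1=\sigma e_1-2\omega^2Q\Delta e_1.
  \end{equation}
  As $B_\omega$ and $Q$ are self-adjoint, it follows that for $t>0$
  \begin{equation*}
    a'(t)=-\langle w(t),B_\omega e_1\rangle=-\sigma a(t)+2\omega^2\langle Qw(t),\Delta e_1\rangle.
  \end{equation*}
  Solving this equation and using $\sigma\geq0$ and~\eqref{eq:Qw}, we obtain
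  \begin{equation*}
    \bigl|a(t)-e^{-\sigma t}\langle f,e_1\rangle\bigr|
    \leq2\omega^2\|\Delta e_1\|\int_0^t\|Qw(\tau)\|\,d\tau
    \leq C\omega^2\sqrt t\,\|f\|.
  \end{equation*}
  Together with~\eqref{eq:Qw}, this is the assertion.
\end{proof}

\begin{lemma}
  \label{lem:smooth}
  Let $k\geq1$ be an integer. For all $f\in L^2(\Omega)$, $\omega\in\RR$ and $t\geq1$,
  \begin{equation*}
    \|e^{-tB_\omega}f\|_{H^{2k}}\leq Ce^{-\gamma t\omega^2/2}\|f\|.
  \end{equation*}
\end{lemma}

\begin{proof}
  By~\eqref{eq:form} we have $A_\omega\geq\lambda_1+\omega^4$, so that
  \begin{equation}
    \label{eq:absorb}
    (1+\omega^4)\|v\|\leq C\|A_\omega v\|\qquad\text{for all }v\in D(A_\omega).
  \end{equation}
  We show by induction on $k$ that $D(A_\omega^k)\subseteq H^{2k}(\Omega)$ and, uniformly in $\omega$,
  \begin{equation}
    \label{eq:power}
    \|v\|_{H^{2k}}\leq C\|A_\omega^kv\|\qquad\text{for all }v\in D(A_\omega^k).
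  \end{equation}
  For $k=1$ this holds because $\|\Delta v\|^2\leq\langle A_\omega v,v\rangle\leq C\|A_\omega v\|^2$. Assume it for $k$ and let $v\in D(A_\omega^{k+1})$. Then $v$ and $A_\omega v$ lie in $H^{2k}(\Omega)$, so $\Delta^2v=A_\omega v+2\omega^2\Delta v-\omega^4v$ lies in $H^{2k-2}(\Omega)$. Using in turn (R), the induction hypothesis, and~\eqref{eq:absorb} for $A_\omega^kv$, we find
  \begin{align*}
    \|v\|_{H^{2k+2}}
     & \leq C\bigl(\|A_\omega v\|_{H^{2k}}+(1+\omega^4)\|v\|_{H^{2k}}\bigr) \\
     & \leq C\bigl(\|A_\omega^{k+1}v\|+(1+\omega^4)\|A_\omega^kv\|\bigr)
    \leq C\|A_\omega^{k+1}v\|.
  \end{align*}
  This proves~\eqref{eq:power}. Since $B_\omega\geq\gamma\omega^2$ by~\eqref{eq:gap}, the spectral theorem now gives
  \begin{equation*}
    \|e^{-tB_\omega}f\|_{H^{2k}}
    \leq C\sup_{\mu\geq\gamma\omega^2}\bigl((\mu+\lambda_1)^ke^{-t\mu}\bigr)\|f\|
    \leq Ce^{-\gamma t\omega^2/2}\|f\|,
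  \end{equation*}
  where in the last step we used $e^{-t\mu}\leq e^{-\mu/2}e^{-t\mu/2}$ for $t\geq1$.
\end{proof}

\subsection{Asymptotic behaviour of solutions}
We can now argue as in Section~\ref{sec:Rn}, with the substitution $\omega=s/\sqrt t$.

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
  Fix an integer $k>N/4$. By~\eqref{eq:data}, the function $\widehat u_0\colon\RR\to L^2(\Omega)$ is continuous and bounded by $M:=\int_\RR\|u_0(x,\cdot)\|\,dx$, and $\langle\widehat u_0(0),e_1\rangle=m$. For $t\geq1$ and $s\in\RR$ put
  \begin{equation*}
    F_t(s):=e^{-tB_{s/\sqrt t}}\;\widehat u_0(s/\sqrt t)
    \qquad\text{and}\qquad
    F(s):=me^{-\kappa s^2}e_1.
  \end{equation*}
  Lemmas~\ref{lem:mode} and~\ref{lem:smooth} state that
  \begin{gather}
    \bigl\|F_t(s)-e^{-\kappa s^2-s^4/t}\langle\widehat u_0(s/\sqrt t),e_1\rangle e_1\bigr\|
    \leq CM\frac{1+s^2}{\sqrt t},\label{eq:limit}\\
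    \|F_t(s)\|_{H^{2k}}\leq CMe^{-\gamma s^2/2}.\label{eq:majorant}
  \end{gather}
  Fix $s$. By~\eqref{eq:limit}, $F_t(s)\to F(s)$ in $L^2(\Omega)$ as $t\to\infty$. By~\eqref{eq:majorant} and (E), the family $(F_t(s))_{t\geq1}$ is relatively compact in $C(\overline\Omega)$, so the convergence also holds in $C(\overline\Omega)$.

  Each $F_t$ is measurable with values in $L^2(\Omega)$ by~\eqref{eq:fibre}. Since $L^2(\Omega)$ is dense in the dual of the separable space $H^{2k}(\Omega)$, Pettis' theorem shows that $F_t$ is measurable with values in $H^{2k}(\Omega)$, and thus in $C(\overline\Omega)$. Dominated convergence, with the majorant from~\eqref{eq:majorant}, yields
  \begin{equation}
    \label{eq:L1}
    \lim_{t\to\infty}\int_\RR\|F_t(s)-F(s)\|_\infty\,ds=0.
  \end{equation}

  Now invert the Fourier transform in~\eqref{eq:fibre} and substitute $\omega=s/\sqrt t$. This gives
  \begin{equation*}
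    c_tu(t,x,\cdot)
    =\frac{\sqrt{4\pi\kappa t}}{2\pi}\int_\RR e^{i\omega x}e^{-tB_\omega}\widehat u_0(\omega)\,d\omega
    =\sqrt{\frac\kappa\pi}\int_\RR e^{isx/\sqrt t}F_t(s)\,ds.
  \end{equation*}
  The integrals converge in $C(\overline\Omega)$, so they define the continuous representative of $c_tu(t)$ on $\RR\times\overline\Omega$. On the other hand, the formula for the Fourier transform of a Gaussian gives
  \begin{equation*}
    me^{-x^2/(4\kappa t)}e_1=\sqrt{\frac\kappa\pi}\int_\RR e^{isx/\sqrt t}F(s)\,ds.
  \end{equation*}
  Subtracting the two identities and using~\eqref{eq:L1} proves~\eqref{eq:main}. The last assertion of the theorem follows because $e_1$ is bounded, by (R) and (E), and $e^{-x^2/(4\kappa t)}\to1$ uniformly on compact intervals.
\end{proof}

\begin{remark}
  \label{rem:multiple}
  The proof also covers a principal eigenvalue of any multiplicity $r$. Choose a real orthonormal basis $e_1,\dots,e_r$ of its eigenspace $E$ which diagonalises the form $\langle\nabla\cdot,\nabla\cdot\rangle$ on $E$. Define $\kappa_j$ and $m_j$ like $\kappa$ and $m$, with $e_j$ in place of $e_1$, and let $Q$ be the orthogonal projection onto $E^\perp$. Then~\eqref{eq:gap} holds because $\lambda_{r+1}>\lambda_1$, and by the choice of basis~\eqref{eq:Be} holds for each pair $e_j,\kappa_j$. Applying the proof of Lemma~\ref{lem:mode} to each coefficient $\langle w(t),e_j\rangle$ gives that lemma with the main term $\sum_je^{-t(\kappa_j\omega^2+\omega^4)}\langle f,e_j\rangle e_j$. Lemma~\ref{lem:smooth} is unchanged. Hence~\eqref{eq:L1} holds with $F(s)=\sum_jm_je^{-\kappa_js^2}e_j$, and therefore
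  \begin{equation*}
    \lim_{t\to\infty}\ \sup_{(x,y)\in\RR\times\Omega}
    \Bigl|\sqrt t\,e^{\lambda_1t}u(t,x,y)
    -\sum_{j=1}^r\frac{m_j}{\sqrt{4\pi\kappa_j}}\,e^{-x^2/(4\kappa_jt)}e_j(y)\Bigr|=0.
  \end{equation*}
\end{remark}

\end{document}
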